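\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Saito's criterion in positive characteristic]
{Saito's criterion for quasi-homogeneous singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

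\begin{abstract}
We prove that an isolated hypersurface singularity with Milnor number $\mu$, in any number of variables over an algebraically closed field of characteristic $p>\max\{\mu,\mu^3/27\}$, is quasi-homogeneous if and only if its Milnor and Tjurina numbers agree. For plane curves $\mu^3/27$ can be replaced by $\mu^2/4$, and the constant $1/4$ is optimal. For large $\mu$ we also classify the exceptions with $p>\mu^3/28$: they are the cusp singularities of type $(a,b,c)$ with $p=abc-ab-bc-ca$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the relation between the Milnor number $\mu$, the Tjurina number $\tau$ and the quasi-homogeneity of an isolated hypersurface singularity over a field of characteristic $p>0$. Over the complex numbers, K.~Saito proved in \cite{S} that $\mu=\tau$ holds exactly when the equation becomes weighted homogeneous in suitable coordinates. The same statement is false in every positive characteristic, see Example \ref{ex:basic}. The problem is therefore to determine how large $p$ has to be for the criterion to hold.

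We answer this question with a bound which depends only on $\mu$, and not on the number of variables. Let $K$ be an algebraically closed field of characteristic $p>0$, and let $\m$ be the maximal ideal of $K[[x_1,\dots,x_n]]$.

\begin{theorem}\label{thm:main}
Let $f\in\m^2$ have finite Milnor number $\mu$. Assume that
\[
p>\max\Bigl\{\mu,\frac{\mu^3}{27}\Bigr\},
\qquad\text{or that}\qquad
n=2\ \text{ and }\ p>\max\Bigl\{\mu,\frac{\mu^2}{4}\Bigr\}.
\]
Then $f$ is quasi-homogeneous if and only if $\mu(f)=\tau(f)$.
\end{theorem}

Our second result describes what happens just below these two thresholds.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $\varepsilon>0$ there are infinitely many primes $p$ for which some $f\in K[[x,y]]$ is not quasi-homogeneous, although $\mu(f)=\tau(f)$ and $p>(\frac14-\varepsilon)\mu(f)^2$.
\item There is an absolute constant $\mu_0$ with the following property. Let $f\in\m^2$ have finite Milnor number $\mu\ge\mu_0$, and let $p>\mu^3/28$. Then $f$ satisfies $\mu(f)=\tau(f)$ without being quasi-homogeneous if and only if, in suitable coordinates,
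\[
f=x_1x_2x_3+A(x_1)+B(x_2)+C(x_3)+x_4^2+\dots+x_n^2,
\]
where $A,B,C$ are power series of orders $a,b,c\ge4$ and
\[
p=abc-ab-bc-ca .
\]
In this case $\mu=a+b+c-1$.
\end{enumerate}
\end{theorem}

By (2), the constant $1/27$ is optimal if and only if $abc-ab-bc-ca$ is prime for a sequence of triples tending to infinity with $a/b\to1$ and $a/c\to1$. This would follow from Bunyakovsky's conjecture. We do not prove it, see Section \ref{sec:final}.

The proof of Theorem \ref{thm:main} starts, as in \cite{S}, from the semisimple part of a derivation $\theta$ with $\theta(f)=f$. In characteristic $p$ this only gives weights in $\FF_p$. We compare them with the rational weights $w$ of a facet of the Newton polyhedron which meets the diagonal. It turns out that every monomial of $f$ outside the facet has weight at least $1+p/D$, where $D$ is a determinant attached to the facet. Two inequalities then bound $p$. If $\mu_w=\prod(1/w_i-1)$ and $W=\max w_i$, the first one is $DW\le\mu_w^2/4$. The second one is $\mu\ge\mu_w+p/(DW)$, valid when the part of $f$ on the facet has non-isolated critical points.

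Normal forms of weighted homogeneous and semi-quasi-homogeneous singularities in positive characteristic were studied by Boubakri, Greuel and Markwig in \cite{BGM}; see also the survey \cite{G}. We claim no novelty for the easy implication in Theorem \ref{thm:main}, nor for the mere failure of the criterion. On the other hand, we do not know of an earlier explicit bound on $p$ which ensures its validity. The use of the face meeting the diagonal is classical, see \cite{V}. In characteristic zero, the inequality $\mu\ge\mu_w$ and its equality case are treated in \cite{FT}, and formulas of L\^e--Yomdin type for the difference $\mu-\mu_w$ are studied in \cite{AFLM}. Proposition \ref{prop:excess} is an inequality of the same kind, with no assumption on the characteristic or on the dimension of the critical locus.

The paper is organized as follows. Section 2 collects the definitions, a normal form for the series with $\mu=\tau$ in any positive characteristic, and the basic examples. In Section 3 we prove Theorem \ref{thm:main} and reformulate it for projective hypersurfaces. Section 4 contains the proof of Theorem \ref{thm:sharp}, and Section 5 discusses the primes which occur in it.

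\section{Notation and background}

We write $R=K[[x_1,\dots,x_n]]$ and $\partial_i=\partial/\partial x_i$. By a system of coordinates we mean a regular system of parameters of $R$. The support $\supp f$ of a series is the set of exponents $\alpha$ of its monomials $x^\alpha$, and $|\alpha|=\sum\alpha_i$.

\subsection{Milnor and Tjurina numbers}

\begin{definition}
For $f\in\m^2$ we set $J_f=(\partial_1f,\dots,\partial_nf)$ and
\[
\mu(f)=\dim_K R/J_f,\qquad \tau(f)=\dim_K R/(f,J_f).
\]
Given $w\in\QQ_{>0}^n$, the \emph{weight} of $x^\alpha$ is $\langle w,\alpha\rangle$. We say that $f$ is \emph{quasi-homogeneous} if, for some system of coordinates and some $w\in\QQ_{>0}^n$, all the monomials of $f$ have weight $1$.
\end{definition}

When $\mu(f)$ is finite, the equality $\mu(f)=\tau(f)$ means that $f\in J_f$. We shall use three standard facts.

\begin{enumerate}
\item[(F1)] If $p\ne2$, then in suitable coordinates $f=g(x_1,\dots,x_k)+x_{k+1}^2+\dots+x_n^2$ with $g\in\m^3$; this is the splitting lemma, see for instance \cite{GN}. One has $\mu(f)=\mu(g)$ and $\tau(f)=\tau(g)$.
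\item[(F2)] Suppose that the initial forms $h_1,\dots,h_k$ of $g_1,\dots,g_k\in\m$ with respect to $w$ have weights $d_1,\dots,d_k$ and form a regular sequence. Then every element of $(g_1,\dots,g_k)$ of weighted order at least $t$ can be written as $\sum b_ig_i$, with $b_i$ of weighted order at least $t-d_i$. In particular the associated graded ring of $R/(g_1,\dots,g_k)$ is $K[x]/(h_1,\dots,h_k)$. Indeed, the relations among the $h_i$ are generated by the Koszul relations, and these lift; compare \cite{VV}.
\item[(F3)] If $g_i=\sum_j b_{ij}x_j$, for $1\le i\le n$, generate an $\m$-primary ideal, then $\det(b_{ij})$ generates the socle of $R/(g_1,\dots,g_n)$, see \cite[Section 2.3]{BH}.
\end{enumerate}

For a vector $w\in\QQ^n$ with $0<w_i<1$ we put
\[
\mu_w=\prod_{i=1}^n\frac{1-w_i}{w_i},\qquad
\sigma_w=\sum_{i=1}^n(1-2w_i),\qquad
W=\max_i w_i .
\]
The next lemma goes back to \cite{MO} and \cite{Ar}. We recall the proof, which does not depend on the characteristic.

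\begin{lemma}\label{lem:sqh}
Let $f=f_0+g$, where $f_0$ is weighted homogeneous of weight $1$ and all the monomials of $g$ have weight at least $1+\delta$, with $\delta>0$. If $\mu(f_0)$ is finite, then $\mu(f)=\mu_w$. If moreover $1+\delta>\sigma_w$, then $f$ is quasi-homogeneous.
\end{lemma}

\begin{proof}
The partials of $f_0$ form a regular sequence, so $R/J_{f_0}$ has Hilbert series $\prod(1-t^{1-w_i})/(1-t^{w_i})$. Hence it has dimension $\mu_w$ and top weight $\sigma_w$. The first claim follows from (F2).

Assume $1+\delta>\sigma_w$, and let $1+\epsilon$ be the lowest weight occurring in $g$. The part of $g$ of this weight equals $\sum b_i\partial_if_0$, with $b_i$ of weight $w_i+\epsilon$. The automorphism $x_i\mapsto x_i-b_i$ transforms $f$ into $f_0$ plus terms of weight larger than $1+\epsilon$. The weights of the monomials form a discrete set, so the iteration of this step converges to an automorphism taking $f$ to $f_0$.
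\end{proof}

\begin{lemma}\label{lem:easy}
If $f\in\m^2$ is quasi-homogeneous and $\mu(f)$ is finite, then $f\in J_f$.
\end{lemma}

\begin{proof}
Let $f$ be homogeneous of degree $d$ for positive integer degrees $a_i$ of the variables. We argue by induction on $d$. If $p\nmid d$, Euler's formula gives the claim.

If $p\mid d$, it gives a relation $\sum a_ix_i\partial_if=0$ on a regular sequence, so $a_ix_i\in J_f$ for all $i$. Thus $x_j\in J_f$ whenever $p\nmid a_j$. Let $\bar f$ be obtained from $f$ by setting all these $x_j$ equal to zero. The corresponding partials $\partial_jf$ have degree prime to $p$, so they vanish under the same substitution. Therefore $R/J_f$ is the Milnor algebra of $\bar f$ in the remaining variables, and $f$ corresponds to $\bar f$. If no variable remains, then $\bar f=0$. Otherwise $\bar f$ has degree $d/p$ for the degrees $a_i/p$, and we conclude by induction.
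\end{proof}

\subsection{Gradings modulo $p$}

\begin{lemma}\label{lem:vanish}
Let $f\in\m^2$, and let $\theta=\sum b_i\partial_i$ satisfy $\theta(f)\in(f)$. If some $b_i$ is a unit, then $p\le\tau(f)$.
\end{lemma}

\begin{proof}
We may assume that $\tau(f)$ is finite. Since $\theta(\partial_jf)=\partial_j(\theta f)-[\partial_j,\theta]f$, the ideal $I=(f,J_f)$ is stable under $\theta$. Let $r$ be minimal with $x_i^r\in I$, so that $1\le r\le\tau(f)$. Then $rb_ix_i^{r-1}\in I$, which forces $p\mid r$.
\end{proof}

The following proposition combines the Jordan decomposition argument of \cite{S} with the well-known normal form of a derivation of multiplicative type, see \cite{RS}.

\begin{proposition}\label{prop:modp}
Let $f\in\m^2$. Then $f\in J_f$ if and only if, in suitable coordinates, one of the following holds:
\begin{enumerate}
\item[(I)] there is $\lambda\in\FF_p^n$ such that $\langle\lambda,\alpha\rangle=1$ in $\FF_p$ for all $\alpha\in\supp f$;
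\item[(II)] $f=(1+x_1)\,g(x_1^p,x_2,\dots,x_n)$ for some power series $g$.
\end{enumerate}
In case {\rm(II)} one has $p\le\tau(f)$.
\end{proposition}

\begin{proof}
In case (I) we have $f=\sum\lambda_ix_i\partial_if$. In case (II) we have $f=(1+x_1)\partial_1f$, and Lemma \ref{lem:vanish} gives $p\le\tau(f)$.

Conversely, let $\theta=\sum b_i\partial_i$ satisfy $\theta(f)=f$. For $q=p^j$ with $j\ge1$, the derivation $\theta$ acts on the finite dimensional algebra $R/(x_1^q,\dots,x_n^q)$. By the Leibniz rule, its generalized eigenspaces form a grading by the additive group of $K$. Coarsen this grading by a fixed $\FF_p$-linear map $K\to\FF_p$ sending $1$ to $1$, and pass to the limit over $j$. We obtain a grading $R=\bigoplus_{i\in\FF_p}R_i$ by closed subspaces, with $K\subset R_0$ and $f\in R_1$.

If $R_i\subset\m$ for all $i\ne0$, then $\m$ is a graded ideal. Choosing homogeneous coordinates, we get (I).

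Otherwise some $R_i$ with $i\neq 0$ contains a unit, and hence $R_1$ contains a unit $u$ with $u(0)=1$. Let $\eta$ be the derivation which acts on $R_i$ as multiplication by $i$. Since $\eta(u)$ is a unit, $x_1=u-1$ does not lie in $\m^2$. Any $y\in\m$ can be written as $\sum_{i=0}^{p-1}u^iy_i$ with $y_i\in R_0$, so $y$ is congruent modulo $x_1$ to an element of $R_0\cap\m$. We can thus complete $x_1$ to a system of coordinates with $x_2,\dots,x_n\in R_0$. Then $\eta=(1+x_1)\partial_1$, and $f/u\in R_0=K[[x_1^p,x_2,\dots,x_n]]$.
\end{proof}

Neither (I) nor (II) implies quasi-homogeneity, as the following examples show.

\begin{example}\label{ex:basic}
(1) The series $f=(1+x)x^p$ has $\mu=\tau=p$. It is not quasi-homogeneous, because $x^p$ has infinite Milnor number.

\smallskip
(2) Let $f=x^a+x^2y^2+y^b$, with $a,b\ge5$ and $p\nmid 2ab$. The partials are $x(ax^{a-2}+2y^2)$ and $y(2x^2+by^{b-2})$, so additivity of intersection numbers gives
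\[
\mu(f)=1+(a-2)+(b-2)+4=a+b+1.
\]
If $p$ divides $ab-2a-2b$, then (I) holds with $\lambda=(1/a,1/b)$, and $\mu(f)=\tau(f)$.

Suppose that $f$ becomes a weighted homogeneous polynomial $g$ in other coordinates. If the two weights are equal, then $g$ is the square of a quadratic form. If $w_x<w_y$, the quartic part of $g$ is a single monomial, hence a multiple of $x^2y^2$. Every other monomial of $g$ has the same weight and larger degree, so it is divisible by $x^2$. In both cases $g$ is not reduced, which is absurd. Thus $f$ is not quasi-homogeneous.

\smallskip
(3) Let $f=xyz+A(x)+B(y)+C(z)$, where $A,B,C$ have orders $a,b,c\ge4$ prime to $p$. We call $f$ a \emph{cusp of type} $(a,b,c)$. Let $\mathfrak a$ be the ideal generated by $x^2y$ and the five monomials obtained from it by permuting the variables. Modulo $J_f$ we have
\[
x^2y\equiv-xC'(z)\equiv B'(y)\,C'(z)/z\in\m\mathfrak a ,
\]
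so $\mathfrak a\subset J_f$ by symmetry and Nakayama's lemma. It follows that $x^{a+1},y^{b+1},z^{c+1}\in J_f$. By (F3), the socle of $M=R/J_f$ is generated by
\[
\det\begin{pmatrix}A'/x&z&0\\0&B'/y&x\\y&0&C'/z\end{pmatrix}\equiv xyz .
\]
Hence $xy,xz,yz,xyz$ form a basis of the ideal $(xy,xz,yz)M$. The quotient of $M$ by this ideal is $R/(xy,xz,yz,x^{a-1},y^{b-1},z^{c-1})$, of dimension $a+b+c-5$. Moreover $A\equiv xA'/a\equiv-xyz/a$, and similarly for $B$ and $C$. We conclude that
\begin{equation}\label{eq:cusp}
\mu(f)=a+b+c-1,\qquad \mu(f)=\tau(f)\iff p\mid abc-ab-bc-ca .
\end{equation}

The algebra $M$ has no positive grading. Indeed, suppose it has one, and write $M=K[[X,Y,Z]]/I$ with homogeneous generators $X,Y,Z$. The ideal $I$ is graded and has three generators. Their quadratic parts span a graded space of quadrics whose zero set consists of three independent lines, and each line is stable under the connected group $K^*$. After a graded linear change of coordinates, $I$ is therefore generated by three weighted homogeneous polynomials with quadratic parts $XY$, $XZ$ and $YZ$. If $Z$ has the largest weight, none of them contains a pure power of $Z$. This contradicts the finiteness of $\dim M$. So $f$ is not quasi-homogeneous, and for $p\ne2$ this remains true after adding squares of new variables.

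\smallskip
Taking $a=b=p+4$ in (2) when $p$ is odd, and $a=b=c=5$ in (3) when $p=2$, we get counterexamples of type (I) to Saito's criterion in every positive characteristic.
\end{example}

\section{Main result and a projective reformulation}

In this section we prove Theorem \ref{thm:main}. We first choose the weights, then establish the two inequalities announced in the Introduction, and finally combine them with Proposition \ref{prop:modp}.

\begin{lemma}\label{lem:weights}
Let $f\in\m^3$ have finite Milnor number. There is $w\in\QQ^n$, with $0<w_i<1$, such that all the monomials of $f$ have weight at least $1$ and the set
\[
T=\{\alpha\in\supp f:\ \langle w,\alpha\rangle=1\}
\]
has the following properties:
\begin{enumerate}
\item $T$ spans $\QQ^n$;
\item there are real numbers $c_\alpha\ge0$ with $\sum_{\alpha\in T}c_\alpha\,\alpha=(1,\dots,1)$.
\end{enumerate}
Moreover, there is a permutation $\pi$ of $\{1,\dots,n\}$ with $w_i+w_{\pi(i)}\le1$ for all $i$.
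\end{lemma}

\begin{proof}
Consider the set of $w\in\RR_{\ge0}^n$ with $\langle w,\alpha\rangle\ge1$ for all $\alpha\in\supp f$. By Dickson's lemma it is a rational polyhedron. Let $w$ be a vertex at which $\sum w_i$ is minimal. By linear programming duality there are $c_\alpha\ge0$, for finitely many $\alpha\in T$, such that
\begin{equation}\label{eq:dual}
\sum_\alpha c_\alpha\alpha_i\le1\quad\text{for all }i,\qquad\text{with equality if }w_i>0 .
\end{equation}

Let $I=\{i:w_i=0\}$. Let $I'$ be the set of those $j$ for which $\partial_jf$ contains a monomial in the variables indexed by $I$ alone. Since $\mu(f)$ is finite, $|I'|\ge|I|$. For $j\in I'$, the series $f$ contains $x_j$ times a monomial of weight zero, so $w_j\ge1$. Hence, if $\alpha\in T$ and $\alpha_j>0$, then $x^\alpha$ is $x_j$ times a monomial of degree at least $2$ in the variables indexed by $I$. This shows that
\[
\sum_{i\in I}\alpha_i\ge2\sum_{j\in I'}\alpha_j\qquad\text{for all }\alpha\in T.
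\]
By \eqref{eq:dual} we get $|I|\ge2|I'|\ge2|I|$, so $I$ is empty.

Now (2) follows from \eqref{eq:dual}, and (1) holds because $w$ is a vertex. By (2), each variable divides a monomial of weight $1$ and degree at least $3$, so $w_i<1$.

Finally, consider the symmetric matrix with entries
\[
m_{ii}=\sum_{\alpha\in T}c_\alpha\frac{\alpha_i(\alpha_i-1)}{|\alpha|-1},
\qquad
m_{ij}=\sum_{\alpha\in T}c_\alpha\frac{\alpha_i\alpha_j}{|\alpha|-1}\quad(i\ne j).
\]
It is doubly stochastic by (2). Birkhoff's theorem gives a permutation $\pi$ with $m_{i\pi(i)}>0$ for all $i$. Then $x_ix_{\pi(i)}$ divides a monomial of weight $1$.
\end{proof}

\begin{lemma}\label{lem:volume}
The weights of Lemma \ref{lem:weights} satisfy
\[
\frac{W}{w_1\cdots w_n}\le\frac{\mu_w^2}{4}.
\]
If $n\le2$, they also satisfy $W/(w_1\cdots w_n)\le\mu_w$.
\end{lemma}

\begin{proof}
Number the variables so that $w_n=W$. For $0<u<1$ and $\alpha\in T$ put
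\[
\rho(u)=\frac{u}{(1-u)^2},\qquad
r(\alpha)=\prod_i\rho(w_i)^{\alpha_i},\qquad
s(\alpha)=(4W)^{\alpha_n}\,r(\alpha).
\]
By Lemma \ref{lem:weights}(2),
\begin{equation}\label{eq:Theta}
\Theta:=\frac{4W}{w_1\cdots w_n\,\mu_w^2}=4W\prod_i\rho(w_i)=\prod_{\alpha\in T}s(\alpha)^{c_\alpha}.
\end{equation}
It is thus enough to prove that $s(\alpha)\le1$ for every $\alpha\in T$.

Let $u_0,\dots,u_l$ be the weights of the factors of $x^\alpha$, with repetitions and in any order. Then $l\ge2$ and $\sum u_j=1$. Since $\prod_{j\ge1}(1-u_j)\ge u_0$ and $(1-u_0)^2\ge4u_1u_2$, we have
\begin{equation}\label{eq:one}
4u_0\,r(\alpha)\le u_3\cdots u_l\le1 ,
\end{equation}
the empty product being $1$. Note also that $\rho(u)\le3/4$ for $u\le1/3$. Using this if all the $u_j$ are at most $1/3$, and \eqref{eq:one} otherwise, we get
\begin{equation}\label{eq:r}
r(\alpha)\le3/4 .
\end{equation}
The cases $\alpha_n=0$ and $\alpha_n=1$ follow from \eqref{eq:r} and \eqref{eq:one}, respectively.

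If $\alpha_n=2$, take $u_0=u_1=W$. Then $\prod_{j\ge2}u_j\le1-2W$ and $\prod_{j\ge2}(1-u_j)\ge2W$, so
\[
s(\alpha)\le\frac{4W^2(1-2W)}{(1-W)^4}=\frac{4W^2(1-2W)}{\bigl(W^2+(1-2W)\bigr)^2}\le1 .
\]
If $\alpha_n\ge3$, then $W\le1/3$. Hence $\rho(w_i)\le1$ for all $i$ and $4W\rho(W)\le1$, and again $s(\alpha)\le1$.

It remains to prove the last assertion. For $n=1$ it reads $1\le\mu_w$, which holds since $w_1\le1/3$. For $n=2$, Lemma \ref{lem:weights}(2) gives some $\alpha\in T$ with $\alpha_2\ge\alpha_1$. As $|\alpha|\ge3$, this implies $w_1+2W\le1$. Therefore $w_1\mu_w=(1-w_1)(1-W)/W\ge2(1-W)\ge1$.
\end{proof}

We now turn to the case left out by Lemma \ref{lem:sqh}.

\begin{proposition}\label{prop:excess}
Let $w\in\QQ_{>0}^n$, and assume that $w_i+w_{\pi(i)}\le1$ for all $i$, for some permutation $\pi$. Let $f=f_0+g$, where $f_0$ is weighted homogeneous of weight $1$ and all the monomials of $g$ have weight at least $1+\delta$, with $\delta\in\QQ_{>0}$. If $\mu(f)$ is finite and $\mu(f_0)$ is infinite, then
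\[
\mu(f)\ge\mu_w+\frac{\delta}{W}.
\]
\end{proposition}

\begin{proof}
Choose a positive integer $N$ such that $a_i=Nw_i$ and $k=N\delta$ are integers, and put $e_j=N-a_j$. The substitution $x_i=y_i^{a_i}$ makes $S=K[[y_1,\dots,y_n]]$ a free $R$-module of rank $a_1\cdots a_n$. Let $\n$ be the maximal ideal of $S$, and let $G_j$ and $H_j$ be the images of $\partial_jf$ and $\partial_jf_0$. Then $H_j$ is a form of degree $e_j$, possibly zero, and $(G_1,\dots,G_n)$ has colength $c=a_1\cdots a_n\,\mu(f)$.

The partials of $f_0$ have a common zero $\xi\ne0$. After renumbering the variables and using the action of $K^*$, we may assume that $\xi_n=1$. Put
\[
L_i=y_i^{a_i}-\xi_iy_n^{a_i}\quad(1\le i<n),\qquad L=(L_1,\dots,L_{n-1}).
\]
The ring $K[y]/L$ is free of rank $\ell=a_1\cdots a_{n-1}$ over $K[y_n]$, so its graded pieces of large degree have dimension $\ell$. Modulo $L$ we have $H_j\equiv\partial_jf_0(\xi)\,y_n^{e_j}=0$. Thus
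\begin{equation}\label{eq:GH}
H_j\in L,\qquad G_j-H_j\in\n^{e_j+k}\qquad(1\le j\le n).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\dim S/(G_1,\dots,G_n)\ge e_1\cdots e_n+k\ell .
\end{equation}
Dividing by $a_1\cdots a_n$ then gives $\mu(f)\ge\mu_w+\delta/w_n$, which implies the statement.

\medskip
\noindent{\bf Step 1.} We reduce to the case where $H_{\pi(1)},\dots,H_{\pi(n-1)}$ form a regular sequence. By assumption $e_{\pi(i)}\ge a_i$. For general linear forms $z_1,\dots,z_{n-1}$, the forms
\[
Q_i=z_i^{\,e_{\pi(i)}-a_i}L_i\qquad(1\le i<n)
\]
have finitely many common zeros in $\PP^{n-1}$, because the $L_i$ form a regular sequence. For $\epsilon\in K$ and $i<n$, add $\epsilon Q_i$ to both $G_{\pi(i)}$ and $H_{\pi(i)}$. This preserves \eqref{eq:GH}. For general $\epsilon$, the $n-1$ new forms $H_{\pi(i)}$ have finitely many common zeros in $\PP^{n-1}$, since this is true for $\epsilon=\infty$.

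Moreover, the condition $\dim S/\bigl((G_1,\dots,G_n)+\n^{c+1}\bigr)\le c$ is open in $\epsilon$ and holds for $\epsilon=0$. By Nakayama's lemma it implies that $(G_1,\dots,G_n)$ has colength at most $c$. So it suffices to prove \eqref{eq:claim} for the new series, with $\epsilon$ general.

\medskip
\noindent{\bf Step 2.} Set
\[
B=S/(G_{\pi(1)},\dots,G_{\pi(n-1)}),\qquad G=G_{\pi(n)},\qquad e=e_{\pi(n)},\qquad E=\prod_{i<n}e_{\pi(i)} .
\]
By (F2), $\dim\n^tB/\n^{t+1}B=E$ for large $t$. For large $t$, multiplication by $G$ gives a map
\[
\Phi:B/\n^{t+k}B\longrightarrow B/\n^{t+k+e}B
\]
with cokernel $B/GB$. Hence $\dim B/GB=eE+\dim\ker\Phi$. The map $\Phi$ restricts to a map
\[
\varphi:\n^tB/\n^{t+k}B\longrightarrow\n^{t+e}B/\n^{t+k+e}B
\]
between two spaces of the same dimension $kE$, so $\dim\ker\Phi\ge\dim\operatorname{coker}\varphi$. By (F2) again,
\[
\operatorname{coker}\varphi=\n^{t+e}\Big/\Bigl(\n^{t+k+e}+\sum_{j=1}^nG_j\,\n^{t+e-e_j}\Bigr).
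\]
By \eqref{eq:GH}, this space surjects onto $(\n^{t+e}+L)/(\n^{t+k+e}+L)$, which has dimension $k\ell$. This proves \eqref{eq:claim}.
\end{proof}

The characteristic enters through the following statement.

\begin{proposition}\label{prop:key}
Let $f\in\m^3$ have finite Milnor number $\mu$ and satisfy condition {\rm(I)} of Proposition \ref{prop:modp}. Let $w$ and $T$ be as in Lemma \ref{lem:weights}. Then there is a positive integer $D\le1/(w_1\cdots w_n)$ such that
\begin{equation}\label{eq:gap}
D\,\bigl(\langle w,\beta\rangle-1\bigr)\in p\ZZ\qquad\text{for all }\beta\in\supp f .
\end{equation}
Assume that $f$ is not quasi-homogeneous, and let $f_0$ be its part of weight $1$.
\begin{enumerate}
\item If $\mu(f_0)$ is finite, then $p<\mu^3/40$. If in addition $n\le2$, then $p<\mu$.
\item If $\mu(f_0)$ is infinite, then
\begin{equation}\label{eq:key}
p\le\frac{W}{w_1\cdots w_n}\,(\mu-\mu_w).
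\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Choose linearly independent $\alpha^1,\dots,\alpha^n\in T$ and put $D=|\det(\alpha^j_i)|$. The matrix $(\alpha^j_iw_i)$ has nonnegative entries, and $\sum_i\alpha^j_iw_i=1$ for each $j$. Hadamard's inequality gives $Dw_1\cdots w_n\le1$.

For $\beta\in\supp f$ we can write $D\beta=\sum m_j\alpha^j$ with $m_j\in\ZZ$. Pairing with $w$ gives $D\langle w,\beta\rangle=\sum m_j$, and pairing with $\lambda$ gives $D\equiv\sum m_j\pmod p$. This proves \eqref{eq:gap}. In particular, all the monomials of $f-f_0$ have weight at least $1+p/D$.

\medskip
\noindent{\bf Case 1.} Suppose that $\mu(f_0)$ is finite. By Lemma \ref{lem:sqh}, we have $\mu=\mu_w$ and $p\le D(\sigma_w-1)$. For each $i$, some partial of $f_0$ is nonzero on the $x_i$-axis. So $f_0$ contains a monomial $x_i^mx_j$ with $m\ge2$, and $w_i<1/2$. The numbers $t_i=(1-w_i)/w_i$ are thus larger than $1$, and their product is $\mu$. Since $J_f$ is generated by $n$ elements of $\m^2$, we also have $\mu\ge2^n$. Therefore
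\[
D\le\prod_i(1+t_i)\le2^n\mu\le\mu^2,
\qquad
\sigma_w=\sum_i\frac{t_i-1}{t_i+1}\le\frac12\sum_i\log t_i=\frac12\log\mu .
\]
Using $\log u\le u/\mathrm e$, we obtain
\[
p\le\frac{\mu^2}{2}\log\frac{\mu}{\mathrm e^2}\le\frac{\mu^3}{2\mathrm e^3}<\frac{\mu^3}{40}.
\]
For $n=1$ this case does not occur, as $\sigma_w<1$. For $n=2$ we get $p\le(1-2w_1-2w_2)/(w_1w_2)<\mu$.

\medskip
\noindent{\bf Case 2.} Suppose that $\mu(f_0)$ is infinite. Proposition \ref{prop:excess}, with $\delta=p/D$, gives $p\le DW(\mu-\mu_w)$, and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One implication is Lemma \ref{lem:easy}. For the other one, assume that $\mu(f)=\tau(f)$ and that $f$ is not quasi-homogeneous. If $\mu=1$, then Lemma \ref{lem:sqh} applies with all weights equal to $1/2$, a contradiction. Hence $p>\mu\ge2$, and $p$ is odd.

By (F1) we may assume that $f\in\m^3$; this does not increase $n$, and at least one variable remains. Since $p>\tau(f)$, Proposition \ref{prop:modp} gives coordinates in which (I) holds. Case (1) of Proposition \ref{prop:key} contradicts the assumption on $p$. In case (2) we have $0<\mu_w<\mu$, and Lemma \ref{lem:volume} yields
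\[
p\le\frac{\mu_w^2(\mu-\mu_w)}{4}\le\frac{\mu^3}{27}.
\]
If $n\le2$, it also yields $p\le\mu_w(\mu-\mu_w)\le\mu^2/4$. This is again a contradiction.
\end{proof}

Over the complex numbers, Andrade, Beorchia, Dimca and Mir\'o-Roig showed in \cite{ABDM} that the quasi-homogeneous singular points of a projective hypersurface are detected by its Jacobian syzygies. Theorem \ref{thm:main} carries their criterion over to positive characteristic.

\begin{corollary}
Let $F\in K[x_0,\dots,x_n]$ be a form of degree $d$ prime to $p$, singular at $P=(1:0:\dots:0)$. Suppose that $f=F(1,x_1,\dots,x_n)$ has finite Milnor number $\mu$ at the origin, and that $p$ satisfies the assumption of Theorem \ref{thm:main}. Then $f$ is quasi-homogeneous if and only if there is a homogeneous relation $\sum_{j=0}^nA_j\partial_jF=0$ with $A_j(P)\ne0$ for some $j$.
\end{corollary}

\begin{proof}
By Euler's formula, the $n+1$ dehomogenized partials of $F$ generate the ideal $(f,J_f)$ in the local ring at $P$. Clearing denominators and homogenizing, we see that a relation as in the statement exists exactly when they are not a minimal set of generators. This means that $(f,J_f)$ can be generated by $n$ elements, a condition which can be tested in $R$. It holds if $f\in J_f$.

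Conversely, if it holds, there is a relation $hf=\sum b_i\partial_if$ in which $h$ or some $b_i$ is a unit. Since $p>\tau(f)$, Lemma \ref{lem:vanish} shows that $h$ is a unit, so $f\in J_f$. We conclude by Theorem \ref{thm:main}.
\end{proof}

\section{A characterization of the extremal singularities}

In this section we prove Theorem \ref{thm:sharp}. For plane curves we use the following case of a theorem of Bombieri, Friedlander and Iwaniec \cite[Theorem 9]{BFI}. Let $\Lambda$ be the von Mangoldt function and $\phi$ the Euler function. Then, uniformly for $Q\le X^{2/3}$,
\begin{equation}\label{eq:BFI}
\sum_{\substack{u\le Q\\ u\text{ odd}}}
\Biggl(\ \sum_{\substack{m\le X\\ u\mid m+4}}\Lambda(m)-\frac{X}{\phi(u)}\Biggr)=O\Bigl(\frac{X}{\log X}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Fix $\eta>0$ and let $U$ be large. Apply \eqref{eq:BFI} with $Q\in\{U,(1+\eta)U\}$ and $X\in\{U^2,(1+\eta)U^2\}$. It follows that the sum of $\Lambda(m)$, over the pairs $(u,m)$ with $u$ odd and
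\[
U<u\le(1+\eta)U,\qquad U^2<m\le(1+\eta)U^2,\qquad u\mid m+4,
\]
is at least $c(\eta)U^2$ for some $c(\eta)>0$. By the divisor bound, the proper prime powers contribute at most $U^{1+o(1)}$. Letting $\eta$ tend to $0$, we obtain an infinite sequence of primes $p=uv-4$ with $u/v\to1$.

Put $a=u+2$ and $b=v+2$, so that $p=ab-2a-2b$. For large $p$ we have $5\le a,b<p$. By Example \ref{ex:basic}(2), the polynomial $x^a+x^2y^2+y^b$ is not quasi-homogeneous and has $\mu=\tau=u+v+5$. Along this sequence $p/\mu^2\to1/4$.
\end{proof}

For the second part we determine when Lemma \ref{lem:volume} is close to an equality.

\begin{lemma}\label{lem:stable}
There is an absolute constant $\mu_1$ with the following property. Let $w$ and $c_\alpha$ be as in Lemma \ref{lem:weights}, with $w_n=W$, and let $\Theta$ be defined by \eqref{eq:Theta}. If $\Theta>27/28$ and $\mu_w\ge\mu_1$, then $n=3$, the numbers $c_\alpha$ vanish unless $x^\alpha$ is one of $x_1^2x_3$, $x_1x_2x_3$, $x_2^2x_3$, and
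\[
w_1+w_2+w_3=1,\qquad w_1+w_2<1/6 .
\]
\end{lemma}

\begin{proof}
We keep the notation of the proof of Lemma \ref{lem:volume}. Pairing the identity in Lemma \ref{lem:weights}(2) with $w$ gives $\sum c_\alpha=|w|$, where $|w|=\sum w_i$. By \eqref{eq:Theta} and \eqref{eq:r},
\[
\frac{27}{112}<\prod_i\rho(w_i)=\prod_{\alpha\in T}r(\alpha)^{c_\alpha}\le\Bigl(\frac34\Bigr)^{|w|}.
\]
Hence $|w|<5$, and fewer than $15$ weights exceed $1/3$. Put $t_i=(1-w_i)/w_i$. If $w_i>1/3$, then $t_i<2$ and $\rho(w_i)\le(1-W)^{-2}$. If $w_i\le1/3$, then $t_i\ge2$ and $\rho(w_i)=(1+t_i)/t_i^2\le t_i^{-1/3}$. Therefore
\[
\frac{27}{112}<(1-W)^{-30}\,\bigl(2^{-15}\mu_w\bigr)^{-1/3}.
\]
We can thus choose $\mu_1$ so that $1-W<1/42$.

Now $\alpha_n\in\{0,1\}$ for all $\alpha\in T$. The $c_\alpha$ with $\alpha_n=1$ have sum $1$, so the other ones have sum $|w|-1$. By \eqref{eq:Theta}, \eqref{eq:one} and \eqref{eq:r} we get $27/28<(3/4)^{|w|-1}$, whence $|w|-1<1/7$. It follows that
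\[
\sum_{i<n}w_i=(|w|-1)+(1-W)<\frac16 .
\]
In particular $w_i<1/4$ and $\rho(w_i)<1/4$ for $i<n$. Using \eqref{eq:one} when $\alpha_n=1$, we obtain
\[
s(\alpha)\le4^{-(|\alpha|-3\alpha_n)}\qquad\text{for all }\alpha\in T .
\]
The integers $|\alpha|-3\alpha_n$ are nonnegative, and $\sum c_\alpha(|\alpha|-3\alpha_n)=n-3$. So $n\ge3$ and $\Theta\le4^{3-n}$, which forces $n=3$. Then $c_\alpha>0$ implies $|\alpha|=3$ and $\alpha_3=1$. Consequently $|w|=\sum c_\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Suppose first that $f$ has the stated form. Since $a,b,c\ge4$, the prime $p=abc-ab-bc-ca\ge abc/4$ is larger than $a$, $b$ and $c$. The claim follows from Example \ref{ex:basic}(3).

Conversely, let $\mu(f)=\tau(f)=\mu$ be large, let $p>\mu^3/28$, and assume that $f$ is not quasi-homogeneous. As in the proof of Theorem \ref{thm:main}, after splitting off squares we may assume that $f\in\m^3$ satisfies (I). We are in case (2) of Proposition \ref{prop:key}, so
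\[
\frac{\mu^3}{28}<p\le\Theta\,\frac{\mu_w^2(\mu-\mu_w)}{4}.
\]
Since $\Theta\le1$, this gives $\Theta>27/28$ and $\mu_w^2>\mu^2/7$. Hence Lemma \ref{lem:stable} applies. We call the three variables $x,y,z$, with $w_3=W>5/6$. By Lemma \ref{lem:volume}, the integer $D$ of Proposition \ref{prop:key} satisfies $D\le\mu^2/(4W)<\mu^2/2<p$.

\medskip
\noindent{\bf Step 1.} We show that $w_1\ne w_2$. Suppose otherwise. The monomials of weight $1$ which involve $z$ are then $x^2z$, $xyz$ and $y^2z$, and their exponents span only a plane. So $T$ contains the exponent of a monomial in $x$ and $y$, say of degree $m$. Thus $w=(1/m,1/m,1-2/m)$, and $m\le\mu/2$ by Lemma \ref{lem:volume}.

For $\beta\in\supp f$, the number $m(\langle w,\beta\rangle-1)$ is an integer. By \eqref{eq:gap} and $p\nmid D$, it is divisible by $p$. We may therefore apply Proposition \ref{prop:excess} with $\delta=p/m$. It gives $\mu>p/m>\mu^2/14$, which is absurd for large $\mu$.

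\medskip
\noindent{\bf Step 2.} We show that the cubic part of $f$ is a nonzero multiple of $xyz$. By Step 1, neither $x^2z$ nor $y^2z$ has weight $1$, so $xyz$ occurs in $f$ by Lemma \ref{lem:stable}. It is the only cubic monomial of weight $1$, since $w_1+w_2<1/6$ and $w_3>5/6$. By \eqref{eq:gap}, the monomials of $f$ of weight different from $1$ have weight at least $1+p/D>3$, and hence degree at least $4$.

\medskip
\noindent{\bf Step 3.} After scaling, the cubic part of $f$ is $xyz$. For $j\ge4$, the terms of degree $j$ which lie in $(yz,xz,xy)$ are removed by subtracting suitable forms of degree $j-2$ from $x$, $y$ and $z$. This does not change the terms of lower degree. In the limit we get
\[
f=xyz+A(x)+B(y)+C(z),
\]
with $A,B,C$ of orders $a,b,c\ge4$. The Milnor algebra surjects onto $K[[x]]/(A')$, so $a\le\mu+1<p$, and similarly for $b$ and $c$. By \eqref{eq:cusp}, we have $a+b+c=\mu+1$ and $p$ divides $abc-ab-bc-ca$. Finally
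\[
0<abc-ab-bc-ca<\frac{(\mu+1)^3}{27}<2p,
\]
so $p=abc-ab-bc-ca$.
\end{proof}

\section{Final comments}\label{sec:final}

Theorem \ref{thm:sharp}(2) turns the search for the largest exceptional characteristics into a question on prime values of a polynomial. For instance, a cusp of type $(t-1,t,t+1)$, with $t\ge5$, has $\mu=3t-1$, and it violates Saito's criterion in characteristic
\[
p=t^3-3t^2-t+1
\]
whenever this number is prime. The first cases are the following.
\[
\begin{array}{c|ccccc}
t&6&8&10&14&16\\ \hline
\mu=\tau&17&23&29&41&47\\
p&103&313&691&2143&3313\\
\lfloor\mu^3/27\rfloor&181&450&903&2552&3845
\end{array}
\]
The polynomial $t^3-3t^2-t+1$ is irreducible over $\QQ$ and has no fixed prime divisor. Bunyakovsky's conjecture thus predicts that it takes infinitely many prime values, and then $p/\mu^3\to1/27$ along these values.

Without such an arithmetic input, our results prove the optimality of the constant only for plane curves. In three or more variables they show that the growth of the optimal threshold is at least quadratic and at most cubic in $\mu$. They also show that lowering the constant $1/27$, even slightly and only for large $\mu$, would disprove Bunyakovsky's conjecture.

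\end{document}
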